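\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\usepackage[noadjust]{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\Z}{\bm{Z}}
\newcommand{\N}{\bm{N}}
\newcommand{\U}{\bm{U}}
\newcommand{\V}{\bm{V}}
\newcommand{\W}{\bm{W}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mJ}{\mathbf{J}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mSig}{\bm{\Sigma}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ex}{\mathsf{E}}
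\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{On the Single Crossing Point Property in MIMO Gaussian Channels:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a parallel Gaussian channel, the difference between the minimum mean-square
error (MMSE) matrix of a Gaussian input and that of an arbitrary input has a
``single crossing point'' property: as the channel gains grow, each of its
eigenvalues passes from negative to nonnegative at most once. This is a theorem
of Bustin, Payar\'o, Palomar and Shamai. This paper proves it in two short
steps: i)~An explicit congruence makes the difference monotone in the positive
semidefinite order, because discarding channel outputs cannot improve an
estimate. ii)~A congruence preserves the signs of the eigenvalues. The proof
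takes no derivatives and inverts no matrix, so singular and non-diagonal
channels and degenerate inputs need no separate treatment. The conditioned case,
and the crossing properties of weighted traces and of diagonal elements, follow
from the same monotonicity.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper studies estimation in the multiple-input multiple-output (MIMO)
Gaussian channel
\begin{equation}\label{eq:model}
\Y=\mH\X+\N ,
\end{equation}
where $\mH$ is a deterministic real matrix with $n$ columns, the input
$\X\in\mathbb{R}^n$ has an arbitrary distribution with finite second moments, and
$\N$ is standard Gaussian and independent of $\X$. The channel is called parallel
if $\mH$ is diagonal. Let $\mE_{\X}(\mH)$ be the MMSE matrix of $\X$ given $\Y$,
and let $\mE_G(\mH)$ be the same matrix for the Gaussian input
$\X_G\sim\mathcal{N}(\zero,\mR)$. Here $\mR\succeq\zero$ is fixed and need not be
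related to $\X$. Our subject is the difference
\begin{equation}\label{eq:Q}
\mQ(\mH)=\mE_G(\mH)-\mE_{\X}(\mH).
\end{equation}

In the scalar channel, Guo, Wu, Shamai and Verd\'u \cite{GWSV} showed that this
difference changes sign at most once as the signal-to-noise ratio (SNR) grows.
Combined with the I-MMSE relationship \cite{GSV}, this gives a converse for the
Gaussian broadcast channel. Bustin, Payar\'o, Palomar and Shamai \cite{BPPS}
found three vector versions, for weighted traces, for diagonal elements and for
eigenvalues of $\mQ$. The last is their main result \cite[Th.~6]{BPPS}: along a
nondecreasing path of parallel channels, each eigenvalue of $\mQ$ has at most one
negative-to-nonnegative zero crossing. Their proof bounds the derivative of the
MMSE matrix, diagonalizes $\mE_G$ and $\mE_{\X}$ simultaneously, and follows the
eigenvalues through a crossing using the perturbation theorems of Rellich and
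Lancaster.

Two other lines of work come close to this theorem. Dytso, Bustin, Tuninetti,
Devroye, Poor and Shamai \cite{MMPE} gave a derivative-free proof of the crossing
property for the scalar-valued MMSE and a scalar SNR. They split the better
observation into the worse one and an independent increment, a device that goes
back to the incremental channel of \cite{GSV}. We use the same splitting. The
second line concerns inverse matrices. Ekrem and Ulukus \cite{EU} work with the
monotonicity of the inverse Fisher information matrix minus the noise covariance.
Reeves, Pfister and Dytso \cite{RPD} show that $\mE_{\X}(\mH)^{-1}-\mH^\T\mH$ is
nondecreasing in $\mH^\T\mH$ (we quote this result from memory and do not use
it). This gives the shortest earlier route to the eigenvalue theorem that we
know. It requires a proof of that monotonicity, a lemma that $\mA-\mB$ and
$\mB^{-1}-\mA^{-1}$ have the same inertia for $\mA,\mB\succ\zero$, and a further
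argument when $\mE_{\X}$ or $\mR$ is singular.

We replace the inverse by a quantity that is linear in $\mQ$:
\begin{equation}\label{eq:M}
\mM(\mH)=\mC(\mH)\,\mQ(\mH)\,\mC(\mH)^\T,
\qquad \mC(\mH)=\mI+\mR\mH^\T\mH .
\end{equation}
We show that $\mM$ is nondecreasing in $\mH^\T\mH$. The idea is to estimate
$\X-\mR\mH^\T\N$ instead of $\X$. The only inequality needed is then that
discarding observations does not reduce the MMSE, and there is no estimator to
design or optimize. Since $\mM$ is congruent to $\mQ$, the eigenvalue theorem
follows at once. The matrix $\mM$ has relatives in work on the F\"ollmer process
\cite{Lehec,EM} and on Stam's inequality \cite{Stam,LV}, described in
Section~\ref{ssec:fisher}. Our contribution is the direct argument and the use of
this congruence to prove the theorem.

We use the notions of crossing from \cite[Defs.~1 and 2]{BPPS}.

\begin{dfn}\label{dfn:cross}
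Let $h$ be continuous near $t_0$, with $h(t_0)=0$. The point $t_0$ is a
\emph{negative-to-nonnegative zero crossing} if, for some $\epsilon>0$, $h<0$ on
$(t_0-\epsilon,t_0)$ and $h\ge0$ on $(t_0,t_0+\epsilon)$. It is a
\emph{nonnegative-to-negative zero crossing} if the same holds with the two
intervals exchanged.
\end{dfn}

A function that stays nonnegative once it is nonnegative has at most one crossing
of the first kind and none of the second. This is the property we will prove.

Section~\ref{sec:prelim} lists the standard facts we need.
Section~\ref{sec:general} contains the proof and its conditioned version.
Section~\ref{sec:independent} derives the other two crossing properties of
\cite{BPPS}.

\emph{Notation:} Random vectors are in bold italics and matrices in upright bold.
We write $\mA\preceq\mB$ if $\mB-\mA$ is positive semidefinite, and
$\lambda_k(\mA)$ for the $k$th largest eigenvalue of a symmetric matrix. The
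function $\sign$ takes the values $-1,0,1$. For square-integrable $\V$ and any
observation $\W$,
\[
\MMSE(\V\mid\W)=\Ex\bigl\{(\V-\Ex\{\V\mid\W\})(\V-\Ex\{\V\mid\W\})^\T\bigr\},
\]
so that $\mE_{\X}(\mH)=\MMSE(\X\mid\Y)$. Statements in \cite{BPPS} are cited by
their numbers in the arXiv version.

\section{Definitions and Preliminaries}\label{sec:prelim}

A \emph{path} is a family of channel matrices $\mH(t)$, $t\ge0$, such that
\begin{equation}\label{eq:path}
\mH(s)^\T\mH(s)\preceq\mH(t)^\T\mH(t)\qquad\text{whenever } s\le t .
\end{equation}
Along a path we write $\mQ(t)$ for $\mQ(\mH(t))$, and likewise $\mM(t)$. The
paths of \cite[Lem.~4]{BPPS} are diagonal, with nonnegative and nondecreasing
entries, so they satisfy (\ref{eq:path}).

The following two lemmas are textbook facts. We include their proofs for
completeness.

\begin{lem}\label{lem:rules}
Let $\V$, $\Z$ and $g(\W)$ be square integrable and let $\mA$ be a deterministic
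matrix. Then:
\begin{enumerate}
\item[(a)] $\MMSE(\mA\V+g(\W)\mid\W)=\mA\,\MMSE(\V\mid\W)\,\mA^\T$.
\item[(b)] $\MMSE(\V\mid\W,\W')\preceq\MMSE(\V\mid\W)$ for any further
observation $\W'$.
\item[(c)] $\MMSE(\V+\Z\mid\W)=\MMSE(\V\mid\W)+\Cov(\Z)$ if $\Z$ is independent
of $(\V,\W)$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{lem}\label{lem:suff}
The matrix $\mE_{\X}(\mH)$ depends on $\mH$ only through $\mH^\T\mH$.
\end{lem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

From linear algebra we use two facts about real symmetric matrices.
\begin{itemize}
\item \emph{Sylvester's law of inertia} \cite[Th.~4.5.8]{HJ}: if $\mC$ is
nonsingular, then $\sign\lambda_k(\mC\mA\mC^\T)=\sign\lambda_k(\mA)$ for all $k$.
\item \emph{Weyl's monotonicity theorem} \cite[Cor.~4.3.3]{HJ}: if
$\mA\preceq\mB$, then $\lambda_k(\mA)\le\lambda_k(\mB)$ for all $k$.
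\end{itemize}

\section{Vector Channel: An Arbitrary Gaussian Reference}\label{sec:general}

\subsection{A Single Crossing Point for the Eigenvalues of $\mQ(t)$}

The theorem rests on the following lemma.

\begin{lem}\label{lem:mono}
If $\mH_1^\T\mH_1\preceq\mH_2^\T\mH_2$, then $\mM(\mH_1)\preceq\mM(\mH_2)$.
\end{lem}
\begin{IEEEproof}
For a channel $\mH$, write $\mC=\mC(\mH)$ and define
\begin{equation}\label{eq:V}
\V=\X-\mR\mH^\T\N=\mC\X-\mR\mH^\T\Y .
\end{equation}
By Lemma~\ref{lem:rules}(a), $\mC\,\mE_{\X}(\mH)\,\mC^\T=\MMSE(\V\mid\Y)$. When
the input is $\X_G$, the vectors $\V$ and $\Y$ are jointly Gaussian with
cross-covariance $\mR\mH^\T-\mR\mH^\T=\zero$. They are therefore independent, and
$\mC\,\mE_G(\mH)\,\mC^\T=\Cov(\V)=\mR+\mR\mH^\T\mH\mR$. Subtracting the two
identities gives
\begin{equation}\label{eq:identity}
\mM(\mH)=\mR+\mR\mH^\T\mH\mR-\MMSE(\V\mid\Y).
\end{equation}

Now choose $\mG$ with $\mH_2^\T\mH_2=\mH_1^\T\mH_1+\mG^\T\mG$. By
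Lemma~\ref{lem:suff}, applied to $\X$ and to $\X_G$, the matrix $\mM(\mH)$
depends only on $\mH^\T\mH$. We may thus take $\mH_2$ to be $\mH_1$ with the rows
of $\mG$ appended. The outputs and the vectors (\ref{eq:V}) of the two channels
are then related by
\[
\Y_2=(\Y_1,\ \mG\X+\N'),\qquad \V_2=\V_1-\mR\mG^\T\N',
\]
where $\N'$ is standard Gaussian and independent of $(\V_1,\Y_1)$. Discarding the
appended outputs, we get from Lemma~\ref{lem:rules}(b) and (c)
\begin{equation}\label{eq:discard}
\MMSE(\V_2\mid\Y_2)\preceq\MMSE(\V_2\mid\Y_1)
=\MMSE(\V_1\mid\Y_1)+\mR\mG^\T\mG\mR .
\end{equation}
So, in passing from $\mH_1$ to $\mH_2$, the MMSE term in (\ref{eq:identity})
grows by at most $\mR\mG^\T\mG\mR$, while the term $\mR\mH^\T\mH\mR$ grows by
exactly that amount.
\end{IEEEproof}

We can now prove the main result, which contains \cite[Th.~6]{BPPS}.

\begin{thm}\label{thm:main}
For every input $\X$ with finite second moments, every $\mR\succeq\zero$, every
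path and every $k$, the function $t\mapsto\sign\lambda_k(\mQ(t))$ is
nondecreasing. In particular, each eigenvalue of $\mQ(t)$ has at most one
negative-to-nonnegative zero crossing and no nonnegative-to-negative zero
crossing.
\end{thm}
\begin{IEEEproof}
The matrix $\mC(\mH)$ is nonsingular, because
$\det(\mI+\mR\mH^\T\mH)=\det(\mI+\mH\mR\mH^\T)\ge1$. By Sylvester's law,
$\lambda_k(\mQ(t))$ has the same sign as $\lambda_k(\mM(t))$. By
Lemma~\ref{lem:mono} and Weyl's theorem, $\lambda_k(\mM(t))$ is nondecreasing in
$t$.
\end{IEEEproof}

Taking $k=n$ gives \cite[Cor.~6]{BPPS}, the form used there in the broadcast
channel converses.

\begin{cor}\label{cor:psd}
If $\mQ(s)\succeq\zero$, then $\mQ(t)\succeq\zero$ for all $t\ge s$.
\end{cor}

\begin{rem}\label{rem:label}
The crossing statement does not depend on listing the eigenvalues by size. Let
$\mu_1(t),\dots,\mu_n(t)$ be any continuous functions that list the eigenvalues
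of $\mQ(t)$ with multiplicity. Suppose that $\mu_i(s)\ge0>\mu_i(t)$ for some
$s<t$, and let $t_0$ be the last point of $[s,t]$ at which $\mu_i\ge0$. Just
after $t_0$, the function $\mu_i$ is negative, and so is every $\mu_j$ that was
negative at $t_0$. The number of negative eigenvalues has then increased, which
Theorem~\ref{thm:main} forbids. A similar count appears in the second part of the
proof of \cite[Th.~6]{BPPS}.
\end{rem}

\subsection{The Conditioned Case}

Let $\U-\X-\Y$ be a Markov chain, that is, let $\N$ be independent of $(\U,\X)$.
Define $\mQ_{\U}$ and $\mM_{\U}$ by (\ref{eq:Q}) and (\ref{eq:M}), with
$\MMSE(\X\mid\Y,\U)$ in place of $\mE_{\X}(\mH)$. The next statement contains
\cite[Th.~7]{BPPS}.

\begin{thm}\label{thm:cond}
Lemma~\ref{lem:mono} holds for $\mM_{\U}$. Theorem~\ref{thm:main},
Corollary~\ref{cor:psd} and Remark~\ref{rem:label} hold for $\mQ_{\U}$.
\end{thm}
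\begin{IEEEproof}
The matrix $\MMSE(\X\mid\Y,\U)$ is the average over $\bm{u}$ of the MMSE matrices
of the input distributions $P_{\X|\U=\bm{u}}$, almost all of which have finite
second moments. Since $\mC(\mH)$ does not depend on the input, $\mM_{\U}(\mH)$ is
the average of the corresponding matrices $\mM(\mH)$. Averaging preserves the
inequality of Lemma~\ref{lem:mono}. The other statements were derived from that
inequality and the nonsingularity of $\mC(\mH)$ alone.
\end{IEEEproof}

\subsection{Connections to Fisher Information and the F\"ollmer Drift}
\label{ssec:fisher}

This section relates Lemma~\ref{lem:mono} to known results. The proofs do not
depend on it.

Suppose that $\mH$ is square and invertible. Put $\mSig=(\mH^\T\mH)^{-1}$, and
let $\mJ(\cdot)$ denote the Fisher information matrix. The identity
$\mJ(\Y)=\mI-\mH\mE_{\X}\mH^\T$ of \cite{PV} gives
\[
\mM(\mH)=(\mR+\mSig)\,\mJ(\X+\mH^{-1}\N)\,(\mR+\mSig)-(\mR+\mSig).
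\]
For two such channels with $\mSig_1\succ\mSig_2$, Lemma~\ref{lem:mono} is
therefore a case of the matrix form of Stam's inequality \cite{Stam,LV},
\[
\mJ(\W+\Z)\preceq\mK\mJ(\W)\mK^\T+(\mI-\mK)\mJ(\Z)(\mI-\mK)^\T
\qquad(\W,\Z\text{ independent}),
\]
with $\W=\X+\mH_2^{-1}\N$, $\Z\sim\mathcal{N}(\zero,\mSig_1-\mSig_2)$ and
$\mK=(\mR+\mSig_1)^{-1}(\mR+\mSig_2)$.

Next, the law of total covariance turns (\ref{eq:identity}) into
\begin{equation}\label{eq:drift}
\mM(\mH)=\mR-\Cov(\X)+\Cov\bigl(\Ex\{\V\mid\Y\}\bigr).
\end{equation}
For centered $\X$, $\mR=\mI$ and $\mH=\sqrt{\gamma}\,\mI$, the vector
$\Ex\{\V\mid\Y\}$ is distributed as the F\"ollmer drift of $\X$ at time
$\gamma/(1+\gamma)$. In that case (\ref{eq:drift}) is an identity recorded by
Eldan and Mikulincer \cite[Prop.~1]{EM}, and the monotonicity of $\mM$ reflects
the fact that the drift is a martingale \cite{Lehec}.

\section{Vector Channel: An Independent Gaussian Reference}
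\label{sec:independent}

The crossing properties of weighted traces and of diagonal elements have separate
proofs in \cite{BPPS}. Both can be read off from Lemma~\ref{lem:mono}.

\begin{cor}\label{cor:phases}
The following hold for $\mQ$ and for $\mQ_{\U}$.
\begin{enumerate}
\item If $\mR=\sigma^2\mI$, $\mH(t)=\sqrt{t}\,\mI$ and $\mA\succeq\zero$, then
$(1+\sigma^2t)^2\,\Tr(\mA\mQ(t))$ is nondecreasing in $t$.
\item If $\mR$ and the path $\mH(t)$ are diagonal, then
$(1+[\mR]_{ii}[\mH(t)]_{ii}^2)^2\,[\mQ(t)]_{ii}$ is nondecreasing in $t$ for
every $i$.
\end{enumerate}
Hence $\Tr(\mA\mQ(t))$ in the first case, and $[\mQ(t)]_{ii}$ in the second, stay
nonnegative once they are nonnegative. This gives the crossing assertions of
\cite[Ths.~1--3]{BPPS}.
\end{cor}
\begin{IEEEproof}
In the first case $\mC$ is a multiple of $\mI$ and the function is
$\Tr(\mA\mM(t))$. In the second case $\mC$ is diagonal and the function is
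$[\mM(t)]_{ii}$. Apply Lemma~\ref{lem:mono} or Theorem~\ref{thm:cond}.
\end{IEEEproof}

\section{Summary}

The matrix $\mQ$ is congruent to a matrix $\mM$ that is nondecreasing in
$\mH^\T\mH$, by the identity (\ref{eq:identity}) and the inequality
(\ref{eq:discard}). The three ``single crossing point'' properties of \cite{BPPS}
follow by taking the eigenvalues, the weighted traces and the diagonal elements
of $\mM$. Theorem~\ref{thm:main} makes no use of a parallel structure, so it also
gives the extension to general MIMO channels asked for in
\cite[Sec.~VI]{BPPS}, along any path satisfying (\ref{eq:path}). For nonsingular
MMSE matrices, that extension can also be reached by the route through inverses
described in Section~\ref{sec:intro}.

\appendix[Proofs of Lemmas]

\subsubsection*{Proof of Lemma~\ref{lem:rules}}
Let $\bm{e}=\V-\Ex\{\V\mid\W\}$. In (a) the estimation error is $\mA\bm{e}$. In
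(c) it is $\bm{e}+(\Z-\Ex\{\Z\})$, a sum of independent centered vectors. For
(b), $\bm{e}$ is the sum of $\V-\Ex\{\V\mid\W,\W'\}$ and
$\Ex\{\V\mid\W,\W'\}-\Ex\{\V\mid\W\}$. The second term is a function of
$(\W,\W')$, so it is uncorrelated with the first, and their covariances add.
\hfill\IEEEQED

\subsubsection*{Proof of Lemma~\ref{lem:suff}}
Put $\mS=\mH^\T\mH$. By Bayes' rule, the distribution of $\X$ given $\Y=\bm{y}$
is proportional to
\[
\exp\bigl(\bm{x}^\T\mH^\T\bm{y}-\tfrac12\bm{x}^\T\mS\bm{x}\bigr)\,
P_{\X}(\mathrm{d}\bm{x}).
\]
Hence $\Ex\{\X\mid\Y\}=\varphi(\mH^\T\Y)$ for a function $\varphi$ determined by
$\mS$ and $P_{\X}$. Moreover $\mH^\T\Y=\mS\X+\mH^\T\N$, where
$\mH^\T\N\sim\mathcal{N}(\zero,\mS)$ is independent of $\X$. So the joint
distribution of $\X$ and $\Ex\{\X\mid\Y\}$ is determined by $\mS$ and $P_{\X}$.
\hfill\IEEEQED

\end{document}
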